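\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pu}{\mathbf P_u}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Gaussian fields with non-additive variance]{Extremes of Gaussian random fields with non-additive variance and dependence structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
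\maketitle

\noindent{\bf Abstract:} We study
\[\PP\Big\{\sup_{t\in\A}X(t)>u\Big\},\qquad u\to\infty,\]
for a continuous centered Gaussian field on a compact set $\A\subset\R^n$, assuming neither additivity nor local stationarity. Suppose that the correlation is controlled by a doubling metric and that the covariance is, to first order, definable in a polynomially bounded o-minimal structure (for instance, built from real powers and analytic functions). We prove that the probability is then asymptotic to $Cu^\theta(\log u)^m\Psi(u)$ with an integer $m\ge0$. This is false without doubling. We also prove a localization formula that allows arbitrary variance functions. The applications cover variance losses given by any finite sum of monomials, with explicit $C,\theta,m$, and all fields with analytic covariance.

\section{Introduction}

Let $X(t)$, $t\in\A\subset\R^n$, be a continuous centered Gaussian field with standard deviation $\sigma$, $\max\sigma=1$, and correlation $r$. Write $\Psi$ for the standard normal tail and
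\[\Pu(E)=\PP\Big\{\sup_{t\in E}X(t)>u\Big\},\qquad \M^*=\{t\in\A:\sigma(t)=1\}.\]
The double-sum method \cite{Pic,Pit} gives the exact asymptotics of $\Pu(\A)$ when, near $\M^*$, both $1-\sigma$ and $1-r$ are sums of homogeneous functions of separate groups of coordinates. Bai, D\c{e}bicki and Liu \cite[Theorem 2.1]{BDL} removed additivity, and part of local stationarity, from the correlation. They obtain $\Pu(\A)\sim Cu^\theta\Psi(u)$ when $\M^*$ is a Jordan subset of a coordinate subspace and the variance is still additive:
\begin{equation}\label{add}
1-\sigma(t)\sim\sum_{j=1}^3p_j(t_{\Lambda_0})g_j(t_{\Lambda_j}).
\end{equation}
Here $\Lambda_0,\dots,\Lambda_3$ partition the coordinates and the $g_j$ are homogeneous.

Less is known without \eqref{add}. Regularly varying planar models are treated in \cite{DHL}. Kobelkov and Piterbarg \cite{KP} allow quite general variances with a unique interior maximum, and Piterbarg \cite{Pit21} allows a smooth manifold of maxima; both assume local homogeneity. The closest recent result is due to Novikov \cite{Nov}. He solved the planar model
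\begin{equation}\label{nov}
1-\sigma(t)\sim t_1^\beta+t_2^\beta+t_1^at_2^a,\qquad 1-r(s,t)\sim|s_1-t_1|^\alpha+|s_2-t_2|^\alpha,\qquad\alpha<\beta,
\end{equation}
and found a regime with a factor $\log u$ and a regime dominated by the sides of the square.

These results suggest that every field described by powers and analytic functions might satisfy
\begin{equation}\label{law}
\Pu(\A)\sim Cu^\theta(\log u)^m\Psi(u),\qquad C\in(0,\infty),\quad\theta\ge0,\quad m\in\{0,1,2,\dots\}.
\end{equation}
We prove the following.

$\diamond$ The law \eqref{law} holds under a doubling condition (Theorem \ref{T2}). The sets $\A$ and $\M^*$ may be singular, and no homogeneity or stationarity is required. Without the doubling condition \eqref{law} is false, even for $n=1$ (Proposition \ref{Pcounter}). For analytic covariances the condition is automatic (Proposition \ref{Pan}).

$\diamond$ A localization formula expresses $\Pu(\A)$ through Pickands-type expectations, with no structural assumption on $\sigma$ (Theorem \ref{T1}). It gives the theorem of \cite{BDL} without \eqref{add} (Proposition \ref{Phom}). It also extends the solution of \eqref{nov} to all dimensions, all finite sums of monomials and non-additive correlations, with explicit constants (Proposition \ref{Ppoly}).

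We do not describe the asymptotics of general non-doubling fields. In the full generality of Theorem \ref{T2} we prove that $C$ exists but give no closed formula for it.

Several tools are borrowed. Bounds for $\Pu(\A)$ by variance-weighted covering numbers go back to \cite{AS}, and the link between $\Pu(\A)$ and exponential moments of the supremum to \cite{Lif}. Lemma \ref{Lloc} is a uniform Pickands lemma in the spirit of \cite{DHLu}. The use of sojourn times is Berman's \cite{Ber}. Power-logarithmic asymptotics of subanalytic volumes are due to Comte, Lion and Rolin \cite{CLR}, and the polyhedral description of exponents is modelled on Varchenko's \cite{Var}.

Sections 2 and 3 contain the results and applications, and Sections 4--7 their proofs. Two lemmas on definable sets are proved in the Appendix.

\section{Main results}

Let $\A\subset\R^n$ be compact, let $R$ be the covariance of $X$, and put $g=(1-\sigma^2)/2$. Thus $g\sim1-\sigma$ near $\M^*$. By the Borell--TIS inequality the complement of a neighbourhood of $\M^*$ contributes $o(\Psi(u))$. We may therefore replace $\A$ by a compact neighbourhood of $\M^*$ in $\A$, and the assumptions below are needed only there. In particular we assume $\sigma>0$, so that
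\begin{equation}\label{split}
1-R(s,t)\asymp g(s)+g(t)+1-r(s,t).
\end{equation}
The letter $Q$ denotes positive constants that may change between occurrences; subscripts show dependence on auxiliary parameters. A pseudometric is \emph{doubling} if every ball is covered by $Q$ balls of half the radius.

\medskip\noindent{\bf A1}: There is a continuous doubling pseudometric $d$ on $\A$ such that
\[1-r(s,t)\le Qd^2(s,t),\qquad d^2(s,t)\le Q\,(1-R(s,t)),\qquad s,t\in\A.\]

For $d=\sqrt{1-r}$ both inequalities hold, and {\bf A1} only asks for doubling. The other main example is
\[d_\alpha(s,t)=\sum_{i=1}^n|s_i-t_i|^{\alpha_i/2},\qquad\alpha_i\in(0,2].\]
It comes with the scaling $D_ut=(u^{-2/\alpha_i}t_i)_i$, which we also apply to subvectors.

Let $N(u,x)$ be the least number of $d$-balls of radius $1/u$ that cover $\{u^2g\le x\}$, and set
\[N(u)=N(u,1),\qquad\N(u)=\int_0^\infty N(u,x)e^{-x}dx.\]

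\noindent{\bf A2}: Either (a) $d^2\le Q(1-r)$, or (b) $N(v)\le QN(u)$ whenever $0<u/2\le v\le u$.

\medskip Alternative (a) imposes nothing on the variance. For a variogram $\gamma(s,t)=\Var(W(s)-W(t))$ of a continuous centered Gaussian field $W$, and for $f$ with values in $[0,\infty]$, put
\[\HH(E;\gamma,f)=\E\sup_{t\in E}e^{\sqrt2W(t)-\Var W(t)-f(t)},\qquad\HH_u(E)=\HH(E;u^2(1-r),u^2g),\]
with value $0$ for $E=\emptyset$. An exponential change of measure replaces $W$ by $W-W(t_0)$, so $\HH$ depends on $W$ only through $\gamma$; cf.\ \cite{KSH}.

\begin{theo}\label{T1}
Assume {\bf A1--A2}.

(i) We have $\Pu(\A)\asymp\N(u)\Psi(u)$ as $u\to\infty$. Under {\bf A2}(b), $\N(u)\asymp N(u)$.

(ii) Let $d=d_\alpha$ and $\II_\lambda(u,E)=\lambda^{-n}\int_{\R^n}\HH_u\big(E\cap D_u(x+[0,\lambda]^n)\big)dx$. Then for all $\lambda\ge1$
\[\limsup_{u\to\infty}\ \sup_{E\subset\A\ \mathrm{compact}}\ \frac1{\N(u)}\left|\frac{\Pu(E)}{\Psi(u)}-\II_\lambda(u,E)\right|\le\frac Q\lambda .\]
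In particular, $\Pu(\A)/(\II_\lambda(u,\A)\Psi(u))\to1$ as $u\to\infty$ and then $\lambda\to\infty$.
\end{theo}

From now on, \emph{definable} refers to a fixed polynomially bounded o-minimal expansion of the real field \cite{vdD}. The reader may take $\R_{\rm an}^{\R}$ of \cite{Mil1}. Its sets and functions are obtained from polynomials, real powers and analytic functions restricted to compact boxes, by composition, Boolean operations and projections.

\medskip\noindent{\bf A3}: The set $\A$ and the pseudometric $d$ are definable. For each $\eps>0$ there is a continuous definable $K_\eps$ with $|1-R-K_\eps|\le\eps(1-R)$ on $\A^2$.

\medskip The approximation is a restriction only near $\{R=1\}$: elsewhere one can use a polynomial, and glue with a semialgebraic cut-off. It exists, for example, if $1-\sigma\sim g_0$ and $1-r\sim\gamma_0$ near that set, with $g_0,\gamma_0$ continuous and definable. The next theorem is our main result.

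\begin{theo}\label{T2}
Assume {\bf A1} and {\bf A3}. Then there are $\theta\ge0$ and an integer $m\ge0$ with $N(u)\asymp u^\theta(\log u)^m$, and there is $C\in(0,\infty)$ such that
\[\Pu(\A)\sim Cu^\theta(\log u)^m\Psi(u),\qquad u\to\infty.\]
\end{theo}

Polynomial boundedness cannot be dropped. If $r(s,t)=e^{-|s-t|}$ and $g(t)=e^{-1/t}$ on $[0,1]$, Theorem \ref{T1} gives the order $u^2\Psi(u)/\log u$. Doubling cannot be dropped either.

\begin{prop}\label{Pcounter}
There is a continuous centered Gaussian process on $\A=[0,1/2]$ with the semialgebraic covariance
\[R(s,t)=\sqrt{(1-2s^2)(1-2t^2)}+(st-|s-t|)_+,\]
and it satisfies $\Pu(\A)\asymp u^{1/2}(\log u)^{-1/4}\Psi(u)$.
\end{prop}

We turn to explicit constants. Let $I\subset\{1,\dots,n\}$ have complement $J$. Suppose that $\gamma$ is a variogram on $\R^I\times[0,\infty)^J$, invariant under shifts along $\R^I$, and that $f$ depends only on $t_J$. Define
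\[\HH^f_{\gamma,I}(h)=\lim_{\lambda\to\infty}\lambda^{-|I|}\HH([0,\lambda]^I\times[0,h]^J;\gamma,f),\qquad\HH^f_{\gamma,I}=\lim_{h\to\infty}\HH^f_{\gamma,I}(h).\]
The first limit exists by subadditivity and the second by monotonicity.

Split the coordinates into possibly empty sets $\Lambda_0,\dots,\Lambda_3$, write $t=(t_{\Lambda_0},\bar t)$, and let $I=\Lambda_0\cup\Lambda_1$. Take $\beta_i>0$ with $\beta_i>\alpha_i$ on $\Lambda_1$, $\beta_i=\alpha_i$ on $\Lambda_2$ and $\beta_i<\alpha_i$ on $\Lambda_3$.

\begin{prop}\label{Phom}
Let $\A=\M\times[0,\delta]^{n-|\Lambda_0|}$, where $\M\subset\R^{\Lambda_0}$ is a compact Jordan set of positive volume. Let $\M^*=\M\times\{0\}$, and let {\bf A1} hold with $d_\alpha$. Assume the following.

(a) $1-\sigma(z,\bar t)\sim G(z,\bar t)$ as $\bar t\to0$, uniformly in $z\in\M$. Here $G$ is continuous, positive for $\bar t\ne0$, and $G(z,(c^{1/\beta_i}t_i)_i)=cG(z,\bar t)$ for $c>0$.

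(b) For almost all $\omega=(z,y)\in\M\times[0,\infty)^{\Lambda_1}$, with $b_u=(z,(u^{-2/\beta_i}y_i)_i,0,0)$, the function $u^2(1-r(b_u+D_us,b_u+D_ut))$ converges pointwise on $(\R^I\times[0,\infty)^J)^2$ to a variogram $\gamma_\omega$ that is invariant under shifts along $\R^I$.

Put $f_\omega(t_J)=\min_{v\in[0,\infty)^{\Lambda_3}}G(z,y,t_{\Lambda_2},v)$ if $t_{\Lambda_3}=0$, and $f_\omega(t_J)=\infty$ otherwise. Then
\[\Pu(\A)\sim C\,u^{\sum_{i\in I}2/\alpha_i-\sum_{i\in\Lambda_1}2/\beta_i}\,\Psi(u),\qquad C=\int_{\M\times[0,\infty)^{\Lambda_1}}\HH^{f_\omega}_{\gamma_\omega,I}\,d\omega\in(0,\infty).\]
\end{prop}

\begin{remark}
This contains \cite[Theorem 2.1]{BDL}, read with $\M$ closed. There $r<1$ off the diagonal and, for nearby points, $Q^{-1}\sum_{i\in I}|s_i-t_i|^{\alpha_i}\le1-r\le Qd_\alpha^2$. Since $\sum_{i\in J}t_i^{\alpha_i}\le Qg(t)$, {\bf A1} follows from \eqref{split}. Take $G$ from \eqref{add} and $\gamma_\omega(s,t)=\Var(W(a(z)s)-W(a(z)t))$, with $W$ and $a$ as in \cite{BDL}. The substitution $t\mapsto a(z)t$ turns $C$ into their constant. They take $h=\lambda$ in the limit. This changes nothing, because by subadditivity the part of the window outside $[0,h]^J$ contributes at most $Q\lambda^{|I|}\exp(-h^{1/Q}/Q)$. The minimum over $v$ in $f_\omega$ is an effect that additive variances do not show.
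\end{remark}

\section{Applications}

\subsection{Variance loss given by a sum of monomials}
Let $\A=[0,1]^n$ and
\[p(t)=\sum_{\beta\in\mathcal B}c_\beta t^\beta,\qquad t^\beta=\prod_it_i^{\beta_i},\]
where $\mathcal B\subset[0,\infty)^n\setminus\{0\}$ is finite and nonempty, $c_\beta>0$ and $0^0=1$. Suppose that $\M^*=\{p=0\}$, that $r<1$ off the diagonal, and that
\begin{equation}\label{poly}
1-\sigma(t)\sim p(t),\qquad1-r(s,t)\sim\gamma(s-t)\qquad\text{as }p(t)+|s-t|\to0.
\end{equation}
Here $\gamma$ is continuous, positive off the origin, and $\gamma(D_ut)=u^{-2}\gamma(t)$. We write $\gamma$ also for the variogram $\gamma(s-t)$.

For $\xi\in\prod_i[0,1/\alpha_i]$ let $I(\xi)=\{i:\xi_i<1/\alpha_i\}$ and $\phi(\xi)=2\sum_i(1/\alpha_i-\xi_i)$. The set
\[\mathcal P=\{\xi:\langle\beta,\xi\rangle\ge1\text{ for every }\beta\in\mathcal B\text{ with support in }I(\xi)\}\]
is a nonempty finite union of compact polytopes. Put
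\[\theta=\max_{\mathcal P}\phi,\qquad\F=\{\xi\in\mathcal P:\phi(\xi)=\theta\},\qquad m=\dim\F.\]
For almost every $\xi\in\F$, with $I=I(\xi)$, let $Y_\xi$ be the set of $y\in\R^I$ that are orthogonal to $\F$ at $\xi$ and have $y_i\le0$ whenever $\xi_i=0$. Set
\begin{equation}\label{fxi}
f_{\xi,y}(s)=\lim_{u\to\infty}\sum_{\beta\in\mathcal B}c_\beta u^{2(1-\langle\beta,\xi\rangle)}e^{\langle\beta_I,y\rangle}s^{\beta_J}\in[0,\infty],\qquad s\in[0,\infty)^J.
\end{equation}

\begin{prop}\label{Ppoly}
Under \eqref{poly}, the law \eqref{law} holds with these $\theta$, $m$ and
\[C=2^m\int_\F\int_{Y_\xi}e^{\sum_iy_i}\,\HH^{f_{\xi,y}}_{\gamma,I(\xi)}\,dy\,d\xi .\]
Here $d\xi$ and $dy$ are volumes of dimensions $m$ and $|I(\xi)|-m$, with counting measure in dimension $0$.
\end{prop}

Consider \eqref{nov}, let $H_\alpha$ be the Pickands constant, and put $a_0=\alpha\beta/(\alpha+\beta)$. For $a<a_0$, the set $\F$ consists of $(1/\beta,1/\alpha)$ and $(1/\alpha,1/\beta)$, and $C=2H_\alpha\Gamma(1+1/\beta)$. For $a_0\le a<\beta/2$ it is the segment $\xi_1+\xi_2=1/a$, $\xi_i\ge1/\beta$. Then $m=1$ and $C=2(1/a-2/\beta)\Gamma(1+1/a)H_\alpha^2$. These are the two non-classical regimes of \cite[Theorem 2.1]{Nov}.

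Higher powers of the logarithm occur too. If $p(t)=(t_1\cdots t_n)^a$ and $\alpha_i=\alpha\le a$ for all $i$, then $\F$ is a simplex and
\[\Pu(\A)\sim\HH^0_{\gamma,\{1,\dots,n\}}\frac{\Gamma(1+1/a)}{(n-1)!}\,u^{2n/\alpha-2/a}\Big(\frac2a\log u\Big)^{n-1}\Psi(u).\]

\subsection{Analytic covariances}
Here no non-degeneracy of any kind is needed.

\begin{prop}\label{Pan}
Let $X$ be a continuous centered Gaussian field with real-analytic covariance on an open subset of $\R^n$. Then \eqref{law} holds for every compact subanalytic subset $\A$ with $\max_\A\sigma=1$.
\end{prop}

\section{Proof of Theorem \ref{T1}}

Throughout, $\bar X=X/\sigma$ and $u$ is large. We use three standard facts.

(F1) If $Z$ is a continuous centered Gaussian field on a compact set, with variance at most $s^2$, then $\PP\{\sup Z>\E\sup Z+x\}\le\Psi(x/s)$ for $x\ge0$. This is the isoperimetric inequality \cite{Bor}, combined with the fact that the median of $\sup Z$ does not exceed its mean \cite{Kwa}.

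(F2) Let $E$ have $d$-diameter at most $\lambda/u$, and put
\[\osc(\eps)=\sup\{u|\bar X(s)-\bar X(t)|:s,t\in E,\ d(s,t)\le\eps/u\}.\]
By {\bf A1}, Dudley's entropy bound \cite{AT} and (F1), we have $\|\osc(\eps)\|_2\le Q_\lambda\sqrt\eps$ for $\eps\le1$, and $\E e^{a\osc(\lambda)}\le Q_{\lambda,a}$ for all $a$.

(F3) The ratio $\Psi(u+x/u)/\Psi(u)$ is at most $e^{-x}$ for $x\ge0$ and at most $e^{2|x|}$ for $x<0$, by log-concavity. It is asymptotic to $e^{-x}$ uniformly for $|x|\le3\sqrt u$.

\subsection{A double-sum estimate}
Cover $\A$ by nonempty compact \emph{cells} $B_k$ of $d$-diameter at most $Q/u$, such that each ball of radius $1/u$ meets at most $Q$ cells. Closed balls around a maximal $1/u$-separated set will do. For $d=d_\alpha$ we take the nonempty sets $\A\cap D_u(k+[0,1]^n)$, $k\in\mathbb Z^n$. There are at most $u^Q$ cells.

Let $\ell_k=\min_{B_k}u^2g$ be attained at $t_k$, and put $d_{kl}=u\,d(t_k,t_l)$. Let $A_k=\{\sup_{B_k}X>u\}$ and $\nu=\sum_k1_{A_k}$. Since $\#\{k:\ell_k\le x\}\asymp N(u,x)$, we have $\sum_ke^{-\ell_k}\asymp\N(u)\ge1$.

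\begin{lem}\label{Lds}
Assume {\bf A1--A2}.

(i) For $E\subset B_k$, $\Pu(E)\le Q\exp(-\inf_Eu^2g)\Psi(u)$.

(ii) Under {\bf A2}(b), $\N(u)\asymp N(u)$ and $\Pu(\{u^2g>L\})\le Qe^{-L/2}N(u)\Psi(u)$ for all $L>0$.

(iii) For every $p\ge0$, $\sum_{k,l}(1+d_{kl})^p\,\PP(A_k\cap A_l)\le Q_p\,\N(u)\Psi(u)$.
\end{lem}

\begin{proof}
(i) Since $1/\sigma\ge1+g$, the inequality $X(t)>u$ implies $\bar X(t)>u+ug(t)$. By (F2), $\E\sup_{B_k}\bar X\le Q/u$. Now apply (F1) and (F3).

(ii) For $x\ge1$, doubling and {\bf A2}(b) give $N(u,x)\le Qx^QN(u/\sqrt x)\le Qx^QN(u)$. Hence $\N\asymp N$ and
\begin{equation}\label{half}
\sum_ke^{-\ell_k/2}\le QN(u).
\end{equation}
Sum (i) over the sets $B_k\cap\{u^2g>L\}$ and use $\max(\ell_k,L)\ge(\ell_k+L)/2$.

(iii) Let $\Delta_{kl}=\min_{B_k\times B_l}u^2(1-r)$. On $A_k\cap A_l$ the field $(\bar X(s)+\bar X(t))/2$ exceeds $u+(\ell_k+\ell_l)/(2u)$ somewhere on $B_k\times B_l$. Its expected supremum is at most $Q/u$, and its variance is at most $1-\Delta_{kl}/(2u^2)$. By (F1) and (F3),
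\[\PP(A_k\cap A_l)\le Q\Psi(u)\exp\big(-(\ell_k+\ell_l)/2-\Delta_{kl}/8\big).\]
As $\sqrt{1-r}$ is a pseudometric bounded by $Qd$, we have $u^2(1-r(t_k,t_l))\le Q(1+\Delta_{kl})$. So $d_{kl}^2\le Q(1+\Delta_{kl})$ under (a). In any case $d_{kl}^2\le Q(1+\ell_k+\ell_l+\Delta_{kl})$, by {\bf A1} and \eqref{split}. Therefore
\[\PP(A_k\cap A_l)\le Q\Psi(u)e^{-d_{kl}^2/Q}(e^{-\kappa\ell_k}+e^{-\kappa\ell_l}),\]
with $\kappa=1$ under (a) and $\kappa=1/2$ under (b). For fixed $k$, at most $Q(1+x)^Q$ indices $l$ have $d_{kl}\le x$. Summing, and using \eqref{half} in case (b), proves (iii).
\end{proof}

\subsection{A uniform local lemma}
Let $E\subset\A$ be compact with $d$-diameter at most $\lambda/u$. Let $t_0\in E$, $\ell=\min_Eu^2g$ and
\[Y(t)=u(\bar X(t)-\bar X(t_0))-u^2(1-r(t,t_0))-u^2g(t).\]
Thus $\HH_u(E)=\E e^{\sup_EY}\le Q_\lambda e^{-\ell}$. For a nonempty family $\mathfrak F$ of nonempty compact subsets of $E$, let $\Phi(f)=\sup_{F\in\mathfrak F}\min_Ff$. This functional is $1$-Lipschitz in the uniform norm and commutes with the exponential.

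\begin{lem}\label{Lloc}
Assume {\bf A1} and fix $\lambda$. Uniformly in $E$, $t_0$ and $\mathfrak F$ with $\ell\le\sqrt u$,
\[\PP\{\Phi(X)>u\}=\Psi(u)\big(\E e^{\Phi(Y)}+o(1)e^{-\ell}\big).\]
\end{lem}

\begin{proof}
Constants here may depend on $\lambda$. Put $\zeta=\bar X(t_0)$ and $r_t=r(t,t_0)=1-O(u^{-2})$. The field $Z(t)=\bar X(t)-r_t\zeta$ is independent of $\zeta$. We have $X(t)>u$ if and only if $\tilde Y(t)>u(u-\zeta)$, where
\[\tilde Y(t)=\big(uZ(t)-u^2(1-r_t)-u^2(1/\sigma(t)-1)\big)/r_t.\]
Hence $\PP\{\Phi(X)>u\}=\E\Psi(u-S/u)$ with $S=\Phi(\tilde Y)$.

The variable $U=1+|\zeta|+\osc(\lambda)$ has uniformly bounded exponential moments. Both $Y(t)$ and $\tilde Y(t)$ are at most $QU-u^2g(t)$. Where $u^2g(t)\le2\sqrt u$, we have $|Y(t)-\tilde Y(t)|\le QU/u$, because $1/\sigma-1=g+O(g^2)$. Elsewhere both are at most $QU-\sqrt u-\ell$. Therefore
\[\sup_E|e^Y-e^{\tilde Y}|\le e^{QU-\ell}\big(QU/u+2e^{-\sqrt u}\big),\]
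and so $\E|e^{\Phi(Y)}-e^S|=o(1)e^{-\ell}$.

It remains to compare $\Psi(u-S/u)/\Psi(u)$ with $e^S$, using (F3). If $|S|\le3\sqrt u$, their ratio tends to $1$ uniformly, and $\E e^S\le Qe^{-\ell}$. If $S<-3\sqrt u$, both are at most $e^{-3\sqrt u}$. If $S>3\sqrt u$, both are at most $e^{QU-\ell}$, and $U>\sqrt u/Q$. In each case the expected error is $o(1)e^{-\ell}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
{\bf Step 1.} Lemma \ref{Lds} gives $\Pu(\A)\le\E\nu^2\le Q\N(u)\Psi(u)$. If $\ell_k\le\sqrt u$, then $\PP(A_k)\ge\Psi(u/\sigma(t_k))\ge Q^{-1}e^{-\ell_k}\Psi(u)$. The other cells add $o(1)$ to $\sum_ke^{-\ell_k}$. Thus $\E\nu\ge Q^{-1}\N(u)\Psi(u)$, and $\Pu(\A)\ge(\E\nu)^2/\E\nu^2$ completes the proof of (i).

{\bf Step 2.} Let $\EE=D_u^{-1}\{t\in E:X(t)>u\}$. The cube $x+[0,\lambda]^n$ meets $\EE$ exactly when $x\in\EE-[0,\lambda]^n$. Suppose that $\tau\in\EE\cap(k+[0,1]^n)$. The set $\tau-[0,\lambda]^n$ has volume $\lambda^n$. The part of $l+[-\lambda,1]^n$ outside it has volume at most $n(\lambda+1)^{n-1}(|k-l|_\infty+2)$. With $p=\max_i2/\alpha_i$ this gives
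\[0\le\lambda^{-n}\operatorname{vol}(\EE-[0,\lambda]^n)-1_{\{\EE\ne\emptyset\}}\le\frac Q\lambda\sum_{k,l}(1+d_{kl})^p1_{A_k\cap A_l}.\]
Taking expectations and using Lemma \ref{Lds}(iii), we get
\[0\le\lambda^{-n}\int\Pu\big(E\cap D_u(x+[0,\lambda]^n)\big)dx-\Pu(E)\le\frac Q\lambda\N(u)\Psi(u).\]

{\bf Step 3.} Let $\ell(x)$ be the minimum of $u^2g$ on the set in the integrand. Where $\ell(x)\le\sqrt u$, apply Lemma \ref{Lloc} with $\Phi=\sup$. The total error is $o(\N(u)\Psi(u))$, since $\int e^{-\ell(x)}dx\le Q_\lambda\N(u)$. The remaining $x$ with a nonempty set have volume at most $Q_\lambda u^Q$. For them both $\Pu/\Psi(u)$ and $\HH_u$ are at most $Q_\lambda e^{-\sqrt u}$. This proves (ii).\qed

\section{Proof of Theorem \ref{T2}}

We approximate the indicator of an exceedance by a polynomial expression in local sojourn times. Its expectation is close to an integral of a definable function. Put $g_\eps(t)=K_\eps(t,t)/2$ for $\eps\le1/2$, so that $|g_\eps-g|\le\eps g$.

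{\bf Step 1: the exponents.} Let $N_0$ be defined like $N$, with $g_{1/2}$ in place of $g$. Take the measures $\mu_\delta$ of Lemma \ref{Lmeas} for $d$. Then $N_0(u)$ is comparable to the $\mu_{1/u}$-measure of the $1/u$-neighbourhood of $\{u^2g_{1/2}\le1\}$. By Lemma \ref{Lvol}, $N_0(u)\asymp n(u):=u^\theta(\log u)^m$, and $\theta\ge0$ because $N_0\ge1$. Since $g_{1/2}\asymp g$, doubling gives
\begin{equation}\label{comp}
Q^{-1}N_0(Qu)\le N(u)\le QN_0(u/Q).
\end{equation}
Hence $N\asymp n$ and {\bf A2}(b) holds. By Theorem \ref{T1}(i) it suffices to show that $\Pu(\A)/(n(u)\Psi(u))$ converges.

{\bf Step 2: the shape of the excursion set.} Fix $\eta\in(0,1)$, and let $\EE=\{t:X(t)>u\}$. By Lemma \ref{Lds}(ii) and (iii), we can choose $L\ge1$ such that cells have diameter less than $L/u$ and
\[\PP\{\operatorname{diam}_d\EE>L/u\}+\Pu(\{u^2g>L\})\le\eta\,n(u)\Psi(u).\]
For $\eps\le1/2$ put
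\[\rho(s,t)=d(s,t)+\big|\sqrt{g_\eps(s)}-\sqrt{g_\eps(t)}\big|,\qquad T_u=\{u^2g_\eps\le4L\}.\]
The pseudometric $\rho$ is continuous and definable. It is doubling, because $(\A,\rho)$ embeds isometrically in $(\A,d)\times\R$. Call a closed $\rho$-ball of radius $\eps/u$ with centre in $\{u^2g\le L\}$ a \emph{small ball}. A small ball lies in $T_u$, and $u^2g$ varies on it by at most $Q_L\eps$.

Consider a cell with $\ell_k\le L$. Let $\Phi_1(f)$ be the supremum of $f$ over $B_k\cap\{u^2g\le L\}$. Let $\Phi_2(f)\le\Phi_1(f)$ be the supremum of the minima of $f$ over small balls with centre in $B_k$. Apply Lemma \ref{Lloc} on the closed $1/u$-neighbourhood of $B_k$. There $\Phi_1(Y)-\Phi_2(Y)\le\osc(\eps)+Q_L\eps$. By (F2) and the Cauchy--Schwarz inequality,
\[\PP\{\Phi_2(X)\le u<\Phi_1(X)\}=\Psi(u)\big(\E[e^{\Phi_1(Y)}-e^{\Phi_2(Y)}]+o(1)\big)\le\Psi(u)\big(Q_L\sqrt\eps+o(1)\big).\]
There are at most $Q_Ln(u)$ such cells.

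Let $\mathcal G$ be the event that $\operatorname{diam}_d\EE\le L/u$ and $\EE$ contains a small ball. Let $\mathcal G'=\{\EE\ne\emptyset\}\setminus\mathcal G$. By the above we can fix $\eps$ so that $\PP(\mathcal G')\le2\eta\,n(u)\Psi(u)$ for large $u$.

{\bf Step 3: sojourn times.} Let $\mu=\mu_{\eps/u}$ be the measure of Lemma \ref{Lmeas} for $\rho$, and put $T_u(t)=\{s\in T_u:d(s,t)\le L/u\}$. These sets have $\rho$-diameter at most $Q_L/u$. So there are constants $0<c_1<c_2$, independent of $u$, such that small balls have mass at least $c_1$, $\mu(T_u(t))\le c_2$, and $\mu(T_u)\le c_2n(u)$.

Choose an integer $M$ with $(1-c_1/c_2)^M\le\eta$, and define
\[q(x)=\frac{1-(1-x/c_2)^M}{x},\qquad\Xi=\int_{\EE\cap T_u}q\big(\mu(\EE\cap T_u(t))\big)\,\mu(dt).\]
The function $q$ is a polynomial, and $0\le q(x)\le1/x$ on $(0,c_2]$. For $t\in B_k$ we have $T_u(t)\supset T_u\cap B_k$, so each cell contributes at most $1$ to $\Xi$. Hence $0\le\Xi\le\nu$.

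On $\mathcal G$ the argument of $q$ equals $\mu(\EE\cap T_u)\in[c_1,c_2]$ throughout the range of integration, so $1-\eta\le\Xi\le1$. If $\EE=\emptyset$, then $\Xi=0$. Therefore
\begin{equation}\label{Xi}
|\Pu(\A)-\E\Xi|\le\eta\,\Pu(\A)+(\E\nu^2)^{1/2}\PP(\mathcal G')^{1/2}\le Q\sqrt\eta\,n(u)\Psi(u),
\end{equation}
where $Q$ does not depend on $\eta$.

{\bf Step 4: convergence of $\E\Xi$.} Expanding $q$ shows that $\E\Xi$ is a fixed linear combination of the integrals
\[V_j(u)=\int\PP\Big\{\min_{0\le a\le j}X(t_a)>u\Big\}\,\mu(dt_0)\cdots\mu(dt_j),\qquad 0\le j<M.\]
They are taken over $t_0\in T_u$ and $t_1,\dots,t_j\in T_u(t_0)$. This domain is definable and has measure $O(n(u))$.

On this domain the array $z=\big(u^2g(t_a),\,u^2(1-r(t_a,t_b))\big)_{a,b}$ is bounded. By Lemma \ref{Lloc}, the integrand is $\Psi(u)(\Gamma_j(z)+o(1))$ with $\Gamma_j(z)=\E\min_ae^{Y(t_a)}$. The mean and covariance of $(Y(t_a))_a$ are linear in $z$. So $\Gamma_j$ is continuous on a compact set containing all the arrays that occur. Extend it to a nonnegative continuous function, and approximate it uniformly on a large cube by a polynomial that is nonnegative there.

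Moreover,
\[1-r(t_a,t_b)=1-R(t_a,t_b)-g(t_a)-g(t_b)+O(u^{-4}).\]
Replacing $1-R$ by $K_{\eps'}$ and $g$ by $g_{\eps'}$ therefore gives a definable array within $Q_L\eps'+o(1)$ of $z$.

Recall that $\mu$ is the definable image of a definable density. Thus, for any $\eta'>0$ and large $u$, $V_j(u)/\Psi(u)$ is within $\eta'n(u)$ of the Lebesgue integral of a nonnegative definable function. That integral is $O(n(u))$, so by Lemma \ref{Lvol} its ratio to $n(u)$ converges. As $\eta'$ is arbitrary, $V_j(u)/(n(u)\Psi(u))$ converges, and hence so does $\E\Xi/(n(u)\Psi(u))$. Letting $\eta\to0$ in \eqref{Xi} finishes the proof.\qed

\section{Proofs of Propositions \ref{Phom} and \ref{Ppoly}}

We say that $f_u$ \emph{epi-converges} to $f$ if $\liminf f_u(t_u)\ge f(t)$ whenever $t_u\to t$, and for each $t$ some $t_u\to t$ has $f_u(t_u)\to f(t)$. Below, $\R^I$ is identified with $\R^I\times\{0\}$.

\begin{lem}\label{Lev}
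Assume {\bf A1--A2} with $d=d_\alpha$. Let $\Omega\subset\R^I$ be a compact Jordan set. Let $b_u$ be diffeomorphisms of $\R^I$ onto open subsets of $\R^I$ with $E_u=b_u(\Omega)\times D_u[0,h]^J\subset\A$. Suppose that for every $\lambda$:

(a) the Jacobian of $D_u^{-1}b_u$ is $a(u)j(\omega)$, with $j$ continuous and $a(u)\asymp\N(u)$;

(b) for large $u$ the boxes $b_u(\omega)+D_u[-\lambda,\lambda]^I$ lie in the range of $b_u$, and their preimages shrink to $\omega$, uniformly in $\omega\in\Omega$;

(c) for almost all $\omega\in\Omega$, on $K=[0,\lambda]^I\times[0,h]^J$ and after the substitution $t\mapsto b_u(\omega)+D_ut$, the function $u^2(1-r)$ converges pointwise to a variogram $\gamma_\omega$ invariant under shifts along $\R^I$, and $u^2g$ epi-converges to a function $f_\omega$ of $t_J$.

Then $\Pu(E_u)/(a(u)\Psi(u))\to\int_\Omega\HH^{f_\omega}_{\gamma_\omega,I}(h)j(\omega)\,d\omega$.
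\end{lem}

\begin{proof}
Let $\lambda>h$. The cube $x_J+[0,\lambda]^J$ meets $[0,h]^J$ only if $x_J\in[-\lambda,h]^J$, and contains it if $x_J\in[h-\lambda,0]^J$. Substitute $D_ux_I=b_u(\omega)$. Then $\II_\lambda(u,E_u)/a(u)$ lies between the two numbers
\[(1\pm h/\lambda)^{|J|}\lambda^{-|I|}\int\HH_u\big(E_u\cap(b_u(\omega)+D_uK)\big)j(\omega)\,d\omega.\]
The factor $\HH_u$ is at most $Q_\lambda$. By (b) it eventually vanishes outside any given neighbourhood of $\Omega$, and for interior $\omega$ eventually $b_u(\omega)+D_uK\subset E_u$.

For almost every such $\omega$, the rescaled fields $Y+u^2g$ of Lemma \ref{Lloc} converge weakly in $C(K)$, by (c) and (F2). Use Skorokhod's representation. Epi-convergence then gives convergence of $\sup_KY$, and (F2) gives uniform integrability of its exponential. So the factor $\HH_u$ tends to $\HH(K;\gamma_\omega,f_\omega)$, which is at most $Q_h\lambda^{|I|}$ by subadditivity. Let $u\to\infty$ and then $\lambda\to\infty$, using bounded convergence and Theorem \ref{T1}(ii).
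\end{proof}

\begin{proof}[Proof of Proposition \ref{Phom}]
Let $\theta$ be the exponent in the statement. By homogeneity, $g\asymp G\asymp\sum_{i\notin\Lambda_0}t_i^{\beta_i}$. Hence $N(u)\asymp u^\theta$, and {\bf A2}(b) holds.

Apply Lemma \ref{Lev} with $\Omega=\M\times[0,h]^{\Lambda_1}$, $a(u)=u^\theta$ and $j=1$. Its condition (b) holds because $\alpha_i<\beta_i$ on $\Lambda_1$. For (c), note that
\[u^2g(b_u+D_ut)=(1+o(1))\,G\big(z+o(1),\,y+o(1),\,t_{\Lambda_2},\,(u^{2/\beta_i-2/\alpha_i}t_i)_{i\in\Lambda_3}\big).\]
The last scaling factors tend to infinity, so this epi-converges to $f_\omega$.

Outside $E_u$ we have $u^2g\ge h^{\min\beta_i}/Q$ for $h\ge1$. By Lemma \ref{Lds}(ii), this part is negligible as $h\to\infty$. Monotone convergence gives the formula, and $C\in(0,\infty)$ by Theorem \ref{T1}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ppoly}]
Near $\M^*$ we have $1-r\asymp d_\alpha^2$, so {\bf A1} and {\bf A2}(a) hold. Put $n(u)=u^\theta(\log u)^m$.

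{\bf Step 1: counting.} Let $\mathcal S_u=\{t\in\A:t^\beta\le u^{-2}\text{ for all }\beta\in\mathcal B\}$. To $t\in\mathcal S_u$ attach the grid point $\xi$ given by
\[\xi_i=\frac1{\alpha_i}-\frac{\lfloor\log_2\max(1,u^{2/\alpha_i}t_i)\rfloor}{2\log_2u}.\]
Then $t_i<2u^{-2\xi_i}$ for all $i$, and $t_i\ge u^{-2\xi_i}$ for $i\in I(\xi)$. Hence $\xi\in\mathcal P$, and the points attached to $\xi$ meet at most $Qu^{\phi(\xi)}$ cells.

Since $\mathcal P$ is a finite union of polytopes, $\theta-\phi(\xi)\ge Q^{-1}\operatorname{dist}(\xi,\F)$ on $\mathcal P$. At most $Q(1+x)^n(\log u)^m$ grid points lie within $x/\log u$ of $\F$. Summing, we see that $\mathcal S_u$ meets at most $Qn(u)$ cells. The grid points farther than $x/\log u$ from $\F$ account for at most $Qe^{-x/Q}n(u)$ of them.

Partition $\F$ according to the signs of $\langle\beta,\xi\rangle-1$, $\xi_i$ and $1/\alpha_i-\xi_i$. The classes are relatively open convex polytopes. Let $S$ range over those of dimension $m$. On each $S$ the sets $I=I(\xi)$ and $Y_\xi$ are constant.

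For $\xi\in S$, the box $\prod_{i\in I}[u^{-2\xi_i}/2,u^{-2\xi_i}]\times\{0\}$ lies in $\mathcal S_u$. Its image under $D_u^{-1}$ has $|I|$-dimensional volume $2^{-|I|}u^\theta$. One can choose $Q^{-1}(\log u)^m$ disjoint boxes of this kind. So the covering number of $\mathcal S_u$ by balls of radius $1/u$ is of order $n(u)$. As in \eqref{comp}, $N(u)\asymp n(u)$, and {\bf A2}(b) holds too.

{\bf Step 2: the main pieces.} Let $S_\delta$ be the set of points of $S$ at distance at least $\delta$ from its relative boundary, with $S_\delta=S$ if $m=0$. Put
\[\Omega=S_\delta\times\{y\in Y_\xi:|y|\le h\},\qquad b_u(\xi,y)=(u^{-2\xi_i}e^{y_i})_{i\in I}.\]
Here the product of the affine hull of $S$ with its orthogonal complement in $\R^I$ is identified with $\R^I$.

The Jacobian in Lemma \ref{Lev} is $2^mn(u)e^{\sum_iy_i}$. Condition (b) holds because $1/\alpha_i-\xi_i$ is bounded away from $0$ on $S_\delta$ for $i\in I$. Condition (c) holds by \eqref{poly} and \eqref{fxi}. Thus the piece $E_u^S=b_u(\Omega)\times D_u[0,h]^J$ satisfies
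\[\frac{\Pu(E^S_u)}{n(u)\Psi(u)}\to2^m\int_\Omega e^{\sum_iy_i}\HH^{f_{\xi,y}}_{\gamma,I}(h)\,dy\,d\xi.\]
The sets $S_\delta$ are compact and disjoint. So for points of distinct pieces, the values of $\max(t_i,u^{-2/\alpha_i})$ differ by a factor at least $u^{1/Q_\delta}$ for some $i$. Hence $u$ times the $d_\alpha$-distance between the pieces tends to infinity. By Lemma \ref{Lds}(iii), joint exceedances on two pieces are negligible.

{\bf Step 3: the remainder.} Fix $\eta>0$. By Lemma \ref{Lds}(ii), we may discard $\{u^2g>L\}$ for a large $L$, at a cost of $\eta\,n(u)\Psi(u)$. What remains lies in $\mathcal S_v$ with $v=u/Q_L$. Use the grid of Step 1 at level $v$.

Choose $x$ so that the grid points farther than $x/\log u$ from $\F$ account for at most $\eta\,n(u)$ cells. Those within $x/\log u$ of $\F\setminus\bigcup_SS_{2\delta}$ account for at most $Q_{L,x}(\delta+o(1))n(u)$ cells. For small $\delta$ this is at most $\eta\,n(u)$. Each cell costs at most $Q\Psi(u)$.

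Every other point $t$ satisfies, for some $S$ and some $\xi'\in S_{2\delta}$,
\[|\log\max(t_i,u^{-2/\alpha_i})+2\xi_i'\log u|\le Q_{L,x},\qquad i=1,\dots,n.\]
Decompose the bounded vector $(\log t_i+2\xi'_i\log u)_{i\in I}$ into components parallel and orthogonal to $S$. This shows that $t\in E_u^S$ once $h$ is large in terms of $L$ and $x$. So the complement of the pieces costs at most $Q\eta\,n(u)\Psi(u)$.

Let $h\to\infty$ and $\delta\to0$, by monotone convergence, and then $\eta\to0$. Finally, $C\in(0,\infty)$ by Theorem \ref{T1}(i).
\end{proof}

\section{Proofs of Propositions \ref{Pcounter} and \ref{Pan}}

\begin{proof}[Proof of Proposition \ref{Pcounter}]
Let $B$ be a Brownian motion, $Z(T)=B(T+1)-B(T)$, and let $\zeta$ be an independent standard normal variable. Put
\[X(0)=\zeta,\qquad X(t)=\sqrt{1-2t^2}\,\zeta+tZ(1/t).\]
This process has the stated covariance. It is continuous, because $Z(T)=O(\sqrt{\log T})$ a.s.

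Let $\pi(w)=\PP\{\sup X>u\mid\zeta=w\}$, and suppose that $w\ge0$ and $q:=u^2-w^2\ge1$. Then $\pi(w)$ is the probability that $Z(T)>v(T):=uT-w\sqrt{T^2-2}$ for some $T\ge2$. With $T=\sqrt2\cosh\psi$,
\[v(T)=\sqrt{2q}\,\cosh(\psi-\psi_*),\qquad e^{\psi_*}=(u+w)/\sqrt q.\]
By Pickands' theorem \cite{Pic,Pit}, $p(v):=\PP\{\sup_{[0,1]}Z>v\}\asymp ve^{-v^2/2}$ for $v\ge1$. Integrating in $\psi$ gives
\[\int_2^\infty p(v(T))\,dT\le Quq^{-1/2}e^{-q},\]
with a matching lower bound when $q\le\sqrt u$.

Let $p_k$ be the probability of a crossing on $[k,k+1]$, $k\ge2$. Since $v$ is unimodal, $\sum_kp_k$ differs from the last integral by at most $2p(\sqrt{2q})\le Q\sqrt q\,e^{-q}$. The crossing events for indices $k$ of the same parity are independent, so $\pi(w)\asymp\min(1,\sum_kp_k)$. Therefore
\[\pi(w)\asymp\min(1,uq^{-1/2}e^{-q})\quad(1\le q\le\sqrt u),\qquad\pi(w)\le Que^{-q}\quad(1\le q\le u^2).\]

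Let $\varphi$ be the normal density, so that $\varphi(w)=\varphi(u)e^{q/2}$. The range $1\le q\le\sqrt u$ contributes to $\Pu(\A)=\int\pi(w)\varphi(w)\,dw$ an amount of order
\[\Psi(u)\int_1^{\sqrt u}e^{q/2}\min(1,uq^{-1/2}e^{-q})\,dq\asymp\Psi(u)e^{q_0/2},\qquad\text{where }\sqrt{q_0}\,e^{q_0}=u.\]
Here $e^{q_0/2}\asymp u^{1/2}(\log u)^{-1/4}$. The range $w>\sqrt{u^2-1}$ contributes $O(\Psi(u))$. The range $w\ge0$, $q>\sqrt u$ contributes at most $Qu^2e^{-\sqrt u/2}\varphi(u)$. The range $w<0$ contributes at most $\pi(0)\le Que^{-u^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pan}]
Intersecting $\A$ with finitely many closed boxes, we may assume $\sigma>0$. Then $\A$, $R$ and $d=\sqrt{1-r}$ are definable in $\R_{\rm an}^\R$. By Theorem \ref{T2}, it suffices to show that $d$ is doubling.

Let $H$ be the Gaussian Hilbert space of $X$, and put $\phi_v(s,t)=\E[v(\bar X(s)-\bar X(t))]$ for $v\in H$. Then $\sup_{\|v\|\le1}|\phi_v|=\sqrt2\,d$. Each $\phi_v$ is analytic, because the identity $\|\partial^\kappa\bar X(t)\|^2=\partial_s^\kappa\partial_t^\kappa r(s,t)|_{s=t}$ gives Cauchy bounds for its derivatives.

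Fix a point of $\A^2$. The ring of analytic germs at this point is Noetherian, so finitely many $\phi_{v_1},\dots,\phi_{v_k}$ generate the same ideal as all the $\phi_v$. Hence $H$ is the union over $j\ge1$ of the closed, convex, symmetric sets
\[\Big\{v:|\phi_v|\le j\sum_i|\phi_{v_i}|\text{ within distance }1/j\text{ of the point}\Big\}.\]
By Baire's theorem one of them contains a ball around $0$. So $d\le Q\sum_i|\phi_{v_i}|$ near the point.

By compactness of $\A^2$, there are finitely many $v_i$ such that $d(s,t)\asymp|F(s)-F(t)|$ on $\A^2$, where $F(t)=(\E[v_i\bar X(t)])_i$. Thus $d$ is doubling.
\end{proof}

\section{Appendix: two lemmas on definable sets}

Besides cell decomposition and uniform finiteness \cite{vdD}, we use two results on polynomially bounded o-minimal structures.

(O1) \cite{Mil2} A definable function of one variable is either eventually $0$ or asymptotic to $cu^\theta$, $c\ne0$, as $u\to\infty$.

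(O2) \cite[Theorem 2.1]{DS} Let $f_1,\dots,f_l$ be definable functions of $(x,y)\in\R^k\times\R$, and let $\eps>0$. Then $\R^{k+1}$ is covered by finitely many definable sets, on each of which $y\ne\vartheta(x)$ and
\[f_i(x,y)=a_i(x)\,|y-\vartheta(x)|^{\lambda_i}\,U_i(x,y),\qquad|U_i-1|<\eps.\]
Here $\vartheta$, $a_i$, $U_i$ and the power functions $z\mapsto z^{\lambda_i}$ are definable.

For subanalytic functions the first lemma follows from \cite{CLR}.

\begin{lem}\label{Lvol}
Let $f\ge0$ be definable, and let $F(u)=\int_{\R^k}f(u,y)\,dy$ be finite for large $u$. Then either $F$ is eventually $0$, or $F(u)\sim cu^\theta(\log u)^m$ with $c>0$, $\theta\in\R$ and an integer $m\ge0$.
\end{lem}

\begin{proof}
Call a function \emph{admissible} if it is a finite sum of products $f\prod_j\log h_j$, with $f\ge0$ and $h_j\ge e$ definable. We claim that for admissible $\phi(x,y)$, $y\in\R$, and $\eps>0$, some admissible function of $x$ is within a factor $1+\eps$ of $\int\phi(x,y)\,dy$ wherever this integral is finite.

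Apply (O2) to $f$ and the $h_j$ of one product, and then cell decomposition. Put $z=|y-\vartheta(x)|$. Up to a factor as close to $1$ as we wish, the integral becomes a finite sum of nonnegative definable multiples of
\[V=\int_a^bz^{\lambda-1}\prod_jL_j(z)\,dz,\qquad L_j(z)=\log(c_jz^{\lambda_j})\ge1\ \text{ on }(a,b).\]
Here $0\le a<b\le\infty$ and the $c_j$ are definable in $x$. Substituting $1/z$ for $z$ if necessary, assume $\lambda\ge0$. Finiteness then forces $b<\infty$.

If $\lambda=0$, finiteness also forces $a>0$, and
\[V=\log(b/a)\int_0^1\prod_j\big((1-s)L_j(a)+sL_j(b)\big)\,ds.\]
The integral is a polynomial in the $L_j(a),L_j(b)$ with nonnegative coefficients. The factor $\log(b/a)$ is admissible where $b/a\ge e$. Elsewhere it is approximated in ratio by $M((b/a)^{1/M}-1)$ with a large integer $M$.

If $\lambda>0$, then $V=b^\lambda(1-a/b)\,\Theta\prod_jL_j(b)$, where
\[\Theta=\frac1{1-a/b}\int_0^{\log(b/a)}e^{-\lambda s}\prod_j\Big(1-\frac{\lambda_js}{L_j(b)}\Big)ds.\]
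As a function of $a/b$ and the $1/L_j(b)$, $\Theta$ extends continuously to the closed unit cube. At the points that occur it is bounded below by a positive constant, since the integrand is nonnegative and is bounded below for small $s$. So $\Theta$ is approximated in ratio by a function that is constant on each of finitely many boxes. Membership in a box restricts $a/b$ and the $c_jb^{\lambda_j}$ to intervals, so this step function is definable in $x$. The claim follows.

Apply the claim $k$ times. Null sets on which an inner integral is infinite do not matter. For large $u$, $F$ is then within a factor $(1+\eps)^k$ of an admissible function of $u$. By (O1), that function is eventually $0$ or asymptotic to $c_\eps u^\theta(\log u)^m$. The exponents cannot depend on $\eps$, and letting $\eps\to0$ proves the lemma.
\end{proof}

\begin{lem}\label{Lmeas}
Let $\rho$ be a continuous definable doubling pseudometric on a compact definable set $\A\subset\R^n$. Then there are a definable open set $U\subset\R^n$, a definable map $\pi:U\to\A$ and a definable $w:(0,\infty)\times U\to[0,\infty)$ with the following property. The image $\mu_\delta$ of $w(\delta,y)\,dy$ under $\pi$ gives every $\rho$-ball of radius $\delta$ a mass in $[Q^{-1},Q]$, for all $\delta>0$.
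\end{lem}

\begin{proof}
On an open box containing $\A$, let $\pi(y)$ be the lexicographically first among the Euclidean nearest points of $\A$. This map is definable, and so it is continuous on a dense open definable subset $U$. Since $|\pi(y)-t|\le2|y-t|$ for $t\in\A$, the set $\pi(U)$ is dense in $\A$.

Pull $\rho$ back to $U$. It suffices to construct $w$ for the open balls $B(x,\delta)$ in $U$; by density and doubling, $w(\delta/2,\cdot)$ then works for $\A$. We use induction on $n$. The induction runs over definable families of bounded open sets carrying continuous pseudometrics with a common doubling constant, and the bounds are uniform in the family. For $n=0$ take $w=1$.

Let $\ell(x,s)>0$ be the length of the projection of $B(x,s)$ onto the first axis. This function is definable. Put $\delta_j=4^{-j}\delta$. We claim that there is $M$ such that, for all $x$ and $\delta$, some $j\in\{1,\dots,M\}$ satisfies
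\begin{equation}\label{scale}
\ell(x,4\delta_j)\le Q\,\ell(x,\delta_j).
\end{equation}
Apply (O2) to $\ell$ in the variable $s$, with $\eps=1/2$. For each $x$, the pieces have a uniformly bounded number of endpoints and centres $\vartheta$. If $M$ is large, some interval $[\delta_j/2,8\delta_j]$ contains none of them. Then $[\delta_j,4\delta_j]$ lies in one piece, and $|s-\vartheta|$ varies on it by a factor at most $7$. This gives \eqref{scale}.

Let $w'$ be the weight given by the induction hypothesis for the fibres $\{y\in U:y_1=\mathrm{const}\}$. Define
\[w(\delta,y)=\sum_{j=1}^M\frac{w'(\delta_j,y)}{\ell(y,2\delta_j)}.\]

For the upper bound, note that $\ell(y,2\delta_j)\ge\ell(x,\delta_j)$ for $y\in B(x,\delta_j)$. Each fibre of $B(x,\delta_j)$ has diameter at most $2\delta_j$, so its $w'(\delta_j,\cdot)$-mass is at most $Q$. Thus the $j$-th term has integral at most $Q$ over $B(x,\delta_j)$. Finally, $B(x,\delta)$ is covered by boundedly many such balls.

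For the lower bound take $j$ from \eqref{scale}. For $y\in B(x,2\delta_j)$ we have $\ell(y,2\delta_j)\le\ell(x,4\delta_j)\le Q\ell(x,\delta_j)$. Over each point of the projection of $B(x,\delta_j)$, the fibre of $B(x,2\delta_j)$ contains a fibre ball of radius $\delta_j$, whose mass is at least $Q^{-1}$. Hence the $j$-th term has integral at least $Q^{-1}$ over $B(x,2\delta_j)\subset B(x,\delta)$.
\end{proof}

\end{document}
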